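\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\HDE}{HDE}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rej}{rej}
\newcommand{\err}{\mathrm{err}}

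\title{Tropicalizations of Graph Profiles Cannot Be Approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropicalization of a graph profile is a convex cone that determines which pure binomial inequalities hold between the homomorphism densities of finitely many graphs. The profile itself can be computed to any precision. We prove that its tropicalization cannot: no algorithm, given graphs $H$ and $H'$, finds within an additive error of $1$ the least $c$ such that $t(H;G)\ge t(H';G)^c$ for all graphs $G$. The same holds for the homomorphism domination exponent of Kopparty and Rossman. Blekherman, Raymond, Singh and Thomas showed that sums of squares fail to recognize some valid binomial inequalities, even approximately. Our result implies that every sound effective proof system fails in this way. The proof extracts approximate finite algebras from tropical information, and then establishes a version of Trakhtenbrot's theorem that tolerates errors.
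\end{abstract}

\maketitle

\section{Introduction}

Many theorems of extremal graph theory say that a graph with many copies of one small graph has many copies of another, and their content is an exponent. All graphs in this paper are finite and simple. We write $\hom(H;G)$ for the number of homomorphisms from $H$ to $G$, $t(H;G)=\hom(H;G)/|V(G)|^{|V(H)|}$ for their density, and $H^k$ for $k$ disjoint copies of $H$. Suppose that $H$ has an edge and admits a homomorphism to $H'$. The \emph{density domination exponent} $C(H,H')$ is the least real $c$ such that
\[
t(H;G)\ge t(H';G)^c\quad\text{for all graphs } G;
\]
see \cite{Sto,BRRW}. The Kruskal--Katona theorem gives $C(K_2,K_3)=2/3$. Sidorenko's conjecture, to which a counterexample was recently announced \cite{OAI}, is the statement that $C(H,K_2)=|E(H)|$ for bipartite $H$.

Blekherman, Raymond, Singh and Thomas \cite{BRST} gave these questions a geometric form. For connected graphs $\U=\{C_1,\dots,C_s\}$, the \emph{profile} $\G_\U$ is the closure of the set of vectors $(t(C_i;G))_{i\le s}$. They proved that its \emph{tropicalization} $\trop(\G_\U)$ is the closed convex cone generated by the logarithms of the positive points of $\G_\U$. Linear inequalities on this cone correspond to pure binomial inequalities between densities. Tropicalizations of density or number profiles have been determined for cliques, stars, paths and even cycles \cite{BRST,BR,BRRW}. For chordal series-parallel graphs they are given by the linear programs of Kopparty and Rossman \cite{KR,BR}.

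\subsection{Approximating tropicalizations}
Validity of polynomial inequalities is undecidable for homomorphism numbers \cite{IR}, for densities \cite{HN} and for weighted densities \cite{BRW}. For densities this is no obstacle to approximation. By sampling, every point of $\G_\U$ is within $O(N^{-1/2})$ of the density vector of a graph on $N$ vertices \cite{Lov}. Dually, every valid inequality has a sum of squares proof once an arbitrarily small error is allowed \cite{LS}.

These facts say nothing about $\trop(\G_\U)$, which depends only on the behavior of the profile near the origin. Every graph $G$ gives a lower bound on $C(H,H')$, and these bounds come arbitrarily close to the truth. The problem is to produce upper bounds that do the same, for instance by a hierarchy of entropy arguments. Our main theorem says that this is impossible.

\begin{theorem}\label{thm:main}
The set of triples $(H,H',c)$ with $c$ rational and $C(H,H')<c$ is not computably enumerable. Consequently, no algorithm computes $C(H,H')$ within an additive error of $1$.
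\end{theorem}

In particular, the decidability question \cite[Question~1.2]{BRST} has a negative answer. Theorem~\ref{thm:main} is much stronger than that answer, since undecidability is compatible with approximability, as polynomial inequalities show. In form it resembles the theorem $\mathrm{MIP}^*=\mathrm{RE}$ on the values of entangled games \cite{MIP}, which we do not use.

Kopparty and Rossman defined $\HDE(F,F')$ as the largest $c$ such that $\hom(F;G)\ge\hom(F';G)^c$ for all $G$, and posed the problem of computing it \cite{KR}.

\begin{corollary}\label{cor:tasks}
None of the following tasks can be performed by an algorithm.
\begin{enumerate}
\item Given $\U$ and a rational $\eps>0$, output a finite set of rational points within Hausdorff distance $\eps$ of $\trop(\G_\U)\cap[-1,0]^s$.
\item Given $F$ and $F'$, compute $\HDE(F,F')$ within an additive error of $1$.
\item Given $H$ and $H'$, output an $N$ such that some graph $G$ on at most $N$ vertices has $\log t(H;G)/\log t(H';G)\ge C(H,H')-1$.
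\end{enumerate}
\end{corollary}

\subsection{Tropicalization and proof systems}
In \cite[Theorem~5.1]{BRST}, explicit valid inequalities $t(H;G)\ge t(H';G)$ were found for which sums of squares do not recognize even the weakening $t(H;G)^k\ge t(H';G)^{k+1}$, when $k$ is large. Examples such as the Blakley--Roy inequalities have short proofs by other methods. We show that no change of method removes the phenomenon.

\begin{corollary}\label{cor:proofs}
Let $\mathcal P$ be any computably enumerable set of valid pure binomial density inequalities. There are graphs $H,H'$ such that $t(H;G)\ge t(H';G)$ is valid, but $t(H;G)^k\ge t(H';G)^{k+1}$ lies outside $\mathcal P$ for all sufficiently large $k$.
\end{corollary}

For example, $\mathcal P$ may consist of all inequalities provable in a sound effective axiomatic theory. Unlike those of \cite{BRST}, our examples are not explicit.

\medskip

{\em From counts to approximate algebras.} A point of a tropicalization can demand that a relation have many tuples while certain patterns in it are rare, but only up to subexponential factors. Partial operation tables need not come from exact structures; see Gowers and Long \cite{GL} for groups. We do not try to recover an exact structure. We recover a finite set with everywhere defined operations that obey prescribed laws up to a small error. The tools we borrow are the path lemma behind the Balog--Szemer\'edi--Gowers theorem \cite{SSV}, conditionally independent copies as in \cite{KR}, the long code \cite{BGS}, and the commutation relation between translations and characters.

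\medskip

{\em A robust Trakhtenbrot theorem.} Trakhtenbrot \cite{Tra} proved that the existence of finite models is undecidable. The usual proof follows a computation inside a model one step at a time. In an approximate model each step adds an error, and that proof breaks down. We replace the induction by the self-correction of Blum, Luby and Rubinfeld \cite{BLR} together with the minimax theorem, applied to a game of naming the larger number.

\subsection{Open questions}
Theorem~\ref{thm:main} concerns algorithms that work for all pairs of graphs.

\begin{question}
Is there a single pair $H,H'$ for which $C(H,H')$ is not a computable real number? Can $C(H,H')$ be approximated within a constant factor?
\end{question}

Membership in the closure of the entropy region is undecidable \cite{Yas}, and the corresponding approximation problem is raised in \cite[Section~10]{KT}. Our proof uses upper bounds on the number of all copies of a pattern, which an entropy vector does not supply.

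\begin{question}
Can the closure of the entropy region be approximated by an algorithm?
\end{question}

\subsection{Organization of this paper}
Section~\ref{sec:counting} introduces counting systems and translates them into domination exponents. Section~\ref{sec:circuits} simulates noisy circuits by counting systems, and Section~\ref{sec:algebras} simulates finite algebras by noisy circuits. Section~\ref{sec:robust} proves the robust Trakhtenbrot theorem. The results stated above are deduced in Section~\ref{sec:limitations}. Logarithms are to base $2$, and $0\in\NN$.

\section{Counting Systems and Graph Profiles}\label{sec:counting}

Fix a finite set of \emph{variables}. A \emph{table} $\Omega$ is a finite set of \emph{rows}, each assigning a value to every variable. Its projection to a set $S$ of variables is denoted by $\Omega_S$. The rows with a given projection form an \emph{$S$-fiber}.

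A \emph{pattern} $F$ is a finite set of points, each having a variable as its \emph{type}, together with a family of \emph{cells}. A cell is a nonempty set of points of distinct types, and every singleton is a cell. A \emph{realization} of $F$ in $\Omega$ assigns values to the points so that each cell, with set of types $S$, receives an element of $\Omega_S$. Let $\hom(F;\Omega)$ be the number of realizations.

\begin{definition}
A \emph{counting system} $\Sigma$ consists of a set of variables, an integer $h_0\ge1$, and finitely many pairs $(F,h)$ of a pattern and a rational number. It is \emph{solvable} if for some integer $n\ge1$ there is a table with
\[
|\Omega|=2^{h_0n},\qquad \hom(F;\Omega)\le 2^{hn}\quad\text{for all }(F,h).
\]
It is \emph{asymptotically solvable} if, along a sequence $n\to\infty$, there are tables with $|\Omega|\ge2^{(h_0-o(1))n}$ and $\hom(F;\Omega)\le2^{(h+o(1))n}$ for all $(F,h)$.
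\end{definition}

\begin{theorem}\label{thm:graphs}
Given a counting system $\Sigma$, one can effectively enumerate a list of triples $(H,H',c)$ with the following properties.
\begin{enumerate}
\item If $\Sigma$ is solvable, then $C(H,H')\ge c$ for every triple on the list.
\item If $\Sigma$ is not asymptotically solvable, then $C(H,H')<c$ for some triple on the list.
\end{enumerate}
\end{theorem}

\begin{proof}
We first pass to colored bipartite graphs. There is one color for each variable and one for each nonempty set of variables. A pattern $F$ has an incidence graph $B(F)$ between its points and its cells. A table $\Omega$ has an incidence graph $B(\Omega)$ between the values of the variables and the elements of the projections $\Omega_S$. Realizations correspond to color-preserving homomorphisms $B(F)\to B(\Omega)$.

Let $B_0$ be the incidence graph of a table with one row. Obtain $B_0'$ from it by doubling each vertex whose color is a set. Let $(B_j,h_j)$, $1\le j\le s$, list the pairs $(B(F),h)$ from $\Sigma$, the pairs $(B_0',h_0)$ and $(B_0\sqcup B_0,2h_0)$, and all pairs obtained from these by identifying vertices of equal color. If $\Omega$ solves $\Sigma$, then $\hom(B_j;B(\Omega))\le2^{h_jn}$ for $0\le j\le s$, with equality for $j=0$.

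To remove the colors, let $R$ be the complement of a cycle of length $2k+1$. Every vertex of $R$ lies in a $k$-clique. Deleting any vertex lowers the chromatic number, so every endomorphism of $R$ is one of its $4k+2$ automorphisms. The cycle has exponentially many dominating sets of size $k-3$. For large $k$ we can therefore assign such a set $A_\gamma$ to each color $\gamma$, with no two in the same orbit. A dominating set of the cycle has no common neighbor in $R$. Let $H_j$ be the union of $R$ and $B_j$, with every vertex of color $\gamma$ joined to $A_\gamma$. Each $H_j$ is connected and maps to $H_0$. Put $y_j=h_j-h_0|V(B_j)|$, so that $y_0<0$. The list consists of the triples $(H_\lambda,H_0,c_\lambda)$ for nonzero $\lambda\in\NN^s$, where
\[
H_\lambda=H_1^{\lambda_1}\sqcup\dots\sqcup H_s^{\lambda_s},\qquad c_\lambda=\frac1{y_0}\sum_{j\ge1}\lambda_jy_j .
\]

(1) Cartesian powers of a solution are solutions, so we may let $n\to\infty$. Put $M=2^{h_0n}$. Pad each color class of $B(\Omega)$ to size $M$, replace each vertex of $R$ by $M$ twins, and join the class of color $\gamma$ to the twins of $A_\gamma$. Call the result $G_n$.

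A clique of $G_n$ containing a colored vertex has at most $k-1$ vertices. Hence a homomorphism $H_j\to G_n$ sends $R$ into its blow-up and induces an automorphism $\theta$ of $R$. A vertex of color $\gamma$ must then go to a colored vertex, whose color $\gamma'$ satisfies $\theta(A_\gamma)=A_{\gamma'}$. Thus $\gamma'=\gamma$, and $t(H_j;G_n)=\Theta\bigl(\hom(B_j;B(\Omega))M^{-|V(B_j)|}\bigr)$. Up to bounded additive errors,
\begin{equation}\label{eq:Gn}
\log|V(G_n)|=h_0n,\qquad \log t(H_0;G_n)=y_0n,\qquad \log t(H_\lambda;G_n)\le c_\lambda y_0n .
\end{equation}
This gives $C(H_\lambda,H_0)\ge c_\lambda$.

(2) Let $K$ be the set of points with zeroth coordinate $y_0$ in the tropicalization of the profile of $H_0,\dots,H_s$. It is nonempty and convex by \cite[Theorem~2.4]{BRST}. Let $O=\{z: z_0=y_0,\ z_j\le y_j\text{ for }j\ge1\}$. Suppose that $K$ and $O$ are at positive distance. Separation gives a nonzero $\lambda\ge0$ with $\inf_{z\in K}\sum_{j\ge1}\lambda_jz_j>\sum_{j\ge1}\lambda_jy_j$. Since $z\le0$ on $K$, we may decrease $\lambda$ slightly to make it rational, and then scale it to be integral. Dividing by $y_0$ gives $C(H_\lambda,H_0)<c_\lambda$.

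It remains to show that $\Sigma$ is asymptotically solvable if the distance is zero. In that case there are graphs $G_n$ with $\log t(H_j;G_n)\le(y_j+o(1))n$ for all $j$, with equality for $j=0$. Choose independent uniform vertices of $G_n$: one for each vertex of $R$, and $M=2^{h_0n}$ for each color. Keep a sample of color $\gamma$ if the chosen map $R\to G_n$ is a homomorphism and the sample is adjacent to the image of $A_\gamma$. The kept samples form a colored graph $B^*$, with adjacency inherited from $G_n$.

The expected number of injective color-preserving homomorphisms $B_j\to B^*$ is $(1+o(1))M^{|V(B_j)|}t(H_j;G_n)$. Our list is closed under identifications, so $\EE\hom(B_j;B^*)\le2^{(h_j+o(1))n}$. For $Z=\hom(B_0;B^*)$ we have $\EE Z=2^{(h_0+o(1))n}$ and $\EE Z^2\le2^{(2h_0+o(1))n}$. By the Paley--Zygmund inequality, $Z\ge\EE Z/2$ with probability $2^{-o(n)}$. By Markov's inequality, some such outcome also has $\hom(B_j;B^*)\le2^{(h_j+o(1))n}$ for all $j$.

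Let $\Omega$ consist of the restrictions of the homomorphisms $B_0\to B^*$ to the vertices colored by variables. By Cauchy--Schwarz, $|\Omega|\ge Z^2/\hom(B_0';B^*)\ge2^{(h_0-o(1))n}$. Every realization of $F$ in $\Omega$ extends to a homomorphism $B(F)\to B^*$, which gives the required upper bounds.
\end{proof}

\section{Noisy Circuits in Counting Systems}\label{sec:circuits}

Let $I$ be a set of size $n\ge1$. A \emph{word} is an element $a\in\{\pm1\}^I$. Its \emph{weight} $\wt(a)$ is the fraction of entries equal to $-1$, and $d(a,b)=\wt(ab)$ is the relative Hamming distance. By \emph{data} we mean a set $I$ and orthogonal matrices $Q_1,\dots,Q_m$ on $\RR^I$, with $Q_1=-\mathrm{Id}$. A \emph{gate} $g$ is a formal expression
\[
Q_{j_4}\diag(B_4(a,b))\,Q_{j_3}\cdots Q_{j_1}\diag(B_1(a,b))\,Q_{j_0},
\]
where the functions $B_1,\dots,B_4:\{\pm1\}^2\to\{\pm1\}$ are applied coordinatewise. If, for given data and words $a,b$, this matrix equals $\diag(a')$, we write $g[a,b]=a'$. Otherwise $g[a,b]$ is undefined.

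A \emph{circuit} is a finite acyclic network in which every node other than an input has a gate and an ordered pair of predecessors. A \emph{$p$-noisy evaluation} assigns to each node $N$ a word $a_N$, and to each non-input node a \emph{cost} $\varphi_N\ge0$, subject to the following rule. If $N$ has gate $g$ and its predecessors carry $a,b$, then
\begin{equation}\label{eq:noisy}
d(a_N,g[a^*,b^*])\le\frac{\varphi_N}{\lambda}+200\cdot16^\lambda\bigl(d(a,a^*)+d(b,b^*)+p^{-2}\bigr)
\end{equation}
for all integers $\lambda\ge1$ and all $a^*,b^*$ for which $g[a^*,b^*]$ is defined. A \emph{circuit inequality} is a circuit together with an inequality
\[
\sum_Nc_N\wt(a_N)\le c+\sum_Nc'_N\varphi_N,
\]
with rational coefficients and $c'_N\ge0$.

\begin{theorem}\label{thm:circuits}
There are absolute constants $C_0,p_0$ with the following property. Given $m$, finitely many gates, finitely many circuit inequalities in these gates, a power of two $p\ge p_0$ and a rational $\eps>0$, one can compute a counting system $\Sigma$ such that:
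\begin{enumerate}
\item If, for some data, all $p$-noisy evaluations satisfy the inequalities, then $\Sigma$ is solvable.
\item If $\Sigma$ is asymptotically solvable, then there are a nonempty finite set $\W$, a binary operation on $\W$ for each gate, and a function $\wt:\W\to[0,1]$ with the following property. Each inequality holds for all inputs from $\W$, once every $\varphi_N$ is replaced by $C_0$ and $c$ by $c+\eps$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We build a \emph{standard table} from the data and impose four groups of bounds, (S1)--(S4), that it satisfies. The system $\Sigma$ consists of these bounds and does not depend on the data.

\subsection{The standard table}
Let $V=(\ZZ/p)^I$, and let $\langle v\rangle$ be the representative of $v$ with entries in $(-p/2,p/2]$.

\begin{lemma}\label{lem:round}
There is an absolute integer $C_1\ge2$ such that, for every power of two $p\ge p_0:=2^{C_1}$ and every orthogonal $Q$, there are a set $V_Q\subseteq V$ of size $(p/2^{C_1})^n$ and an injection $\rho_Q:V_Q\to V$ with
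\[
\|\langle\rho_Q(v)-\rho_Q(v')\rangle-Q\langle v-v'\rangle\|_\infty\le1\quad\text{for all }v,v'\in V_Q.
\]
\end{lemma}

\begin{proof}
A Euclidean ball of radius $2\sqrt n$ contains $2^{O(n)}$ integer points. So, as $v$ ranges over the integer points of $[0,p/4)^I$, the vector $\lfloor4Qv/p\rfloor$ takes $2^{O(n)}$ values. Keep the points giving the most frequent value. Each value of $\lfloor Qv\rfloor$ has $2^{O(n)}$ preimages, and we keep one of them. Reduce $v$ and $\lfloor Qv\rfloor$ modulo $p$, and pass to a subset of the stated size. All differences have entries of absolute value at most $p/4$, so the reduction loses nothing.
\end{proof}

Let $q=2^k$, where $k$ will be chosen last. A \emph{flag} is a point $(u,u')\in\FF_q^2$ together with a nonvertical line through it, recorded by its slope and intercept. A \emph{motion} $(e_1,e_2,e_3)\in\FF_q^3$ is the map $(u,u')\mapsto(u+e_1,\,u'+e_2u+e_3)$. Exactly one motion takes a given flag to another.

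The standard table has one row for each choice of
\[
x,y,y',z_0\in V,\qquad v_j\in V_{Q_j}\ (j\le m),
\]
an $I$-tuple of flags $f=(P,\ell)$, and an $I$-tuple of motions $e$. We call $x$ the \emph{control}. The row also records:
\begin{itemize}
\item the vectors $v_j'=\rho_{Q_j}(v_j)$;
\item for $\sigma\in\ZZ/p$, the vector $m_\sigma$ that equals $y$ on $\{i:x(i)=\sigma\}$ and $y'$ elsewhere;
\item the \emph{label} $e_z=z_0-z$ of each \emph{port} $z\in\{x,y,y',v_j,v_j',m_\sigma\}$;
\item the image $f^\circ=(P^\circ,\ell^\circ)$ of $f$ under $e$;
\item the \emph{parts} $P_\sigma,\ell_\sigma$, which equal $P,\ell$ on $\{i:x(i)=\sigma\}$ and are zero elsewhere.
\end{itemize}
We identify the additive group of $\FF_q$ with $\FF_2^k$ and record each entry in $\FF_q^I$ as $k$ variables with values in $\FF_2^I$, called \emph{bits}. Thus $P,\ell,e,\dots$ are sets of variables, and each bit $\beta$ of $f$ has parts $\beta_\sigma$. Let $u,u^\circ$ be the first coordinates of $P,P^\circ$. We write $u^t,u^{\circ t},e_1^t$ for the $t$th bits of $u,u^\circ,e_1$. The table has $2^{h_0n}$ rows, where $h_0=(m+4)\log p-mC_1+6k$.

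The following dependencies hold in the standard table.
\begin{itemize}
\item[(D1)] Given $e_z$, the port $z$ and $z_0$ determine each other.
\item[(D2)] Given $e$, so do $P$ and $P^\circ$, and so do $\ell$ and $\ell^\circ$. Given $e_1^t$, so do $u^t$ and $u^{\circ t}$.
\item[(D3)] Given $x$, a bit $\beta$ of $f$ and the tuple $(\beta_\sigma)_\sigma$ determine each other.
\item[(D4)] The pair $(u^\circ,\ell^\circ)$ determines $P^\circ$.
\end{itemize}
Let $\mathcal R$ contain $S$ and $S\cup T$ for each of these statements ``$S$ determines $T$''. Let it also contain the sets
\[
\{z\},\ \{z_0\},\ \{e_z\},\ \{z,z_0\},\ \{x,y,y'\},\ e,\ f,\ f^\circ,\ P^\circ,\ \ell^\circ,\ f\cup f^\circ,\ \{x\}\cup f,
\]
where $z$ ranges over the ports. For $S\in\mathcal R$, the standard table has $2^{h_Sn}$ fibers, all of the same size, and $h_S$ does not depend on the data. Our first bounds are the following.
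\begin{itemize}
\item[(S1)] For $S\in\mathcal R$, we have $|\Omega_S|\le2^{h_Sn}$, and at most $2^{(2h_0-h_S)n}$ ordered pairs of rows agree on $S$.
\item[(S2)] Take one point of type $x$ and, for each $\sigma$, two copies of $P_\sigma$ and two of $\ell_\sigma$, with the four cells $\{x\}\cup P_\sigma\cup\ell_\sigma$. This pattern has at most $(2pq^4)^n$ realizations.
\end{itemize}
The standard table satisfies (S2) because the point-line incidence graph has at most $2q^4$ closed walks of length four starting at a point.

\subsection{Cleaning an asymptotic solution}
Let $\Omega$ be an asymptotic solution. Write $X\lesssim Y$ if $X\le2^{o(n)}Y$, uniformly in the values involved, and $X\approx Y$ if also $Y\lesssim X$. A subtable is \emph{dense} if it has $\gtrsim2^{h_0n}$ rows.

\begin{lemma}\label{lem:clean}
There are dense subtables $\Omega''\subseteq\Omega'\subseteq\Omega$ with the following properties. A value of a set of variables is called \emph{good} if it occurs in $\Omega''$.
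\begin{enumerate}
\item The dependencies \textup{(D1)--(D4)} hold in $\Omega'$.
\item Each $S\in\mathcal R$ has $\approx2^{h_Sn}$ good values. If $S\subseteq S'\in\mathcal R$, each of them extends to $\approx2^{(h_{S'}-h_S)n}$ good values of $S'$.
\item Each good control extends to $\lesssim(2q^4)^n$ realizations of the pattern in \textup{(S2)}.
\item Let $(S,T)$ be $(z,z_0)$ for a port $z$, or $(f,f^\circ)$. Any good values of $S$ and $T$ are joined by $\gtrsim2^{(h_S+h_T)n}$ walks of length three in the bipartite graph $\Omega'_{S\cup T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) and Markov's inequality, we may pass to a dense subtable in which all $S$-fibers, $S\in\mathcal R$, have size $\lesssim2^{(h_0-h_S)n}$. By (S2) we may then also arrange (3). Any dense subtable can be \emph{trimmed} to a dense subtable whose nonempty $S$-fibers have size $\gtrsim2^{(h_0-h_S)n}$. Indeed, delete small fibers one at a time, and note that there are at most $|\Omega_S|$ deletions for each $S$. A trimmed subtable satisfies (2).

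If $S$ is to determine $T$, then $h_{S\cup T}=h_S$. We trim and keep one $(S\cup T)$-fiber in each $S$-fiber, which preserves density. Doing this for each dependency gives $\Omega'$.

For (4) we use the dependent random choice argument of \cite{SSV}, on one pair $(S,T)$ at a time. Trim, and let $A,B$ be the sides of the resulting graph. Since $h_{S\cup T}=h_S+h_T$, every vertex is adjacent to at least a fraction $\theta\gtrsim1$ of the other side. Call an ordered pair in $A$ \emph{bad} if it has fewer than $\theta^4|B|/64$ common neighbors. By averaging, the neighborhood of some vertex of $B$ contains at most $\theta^4|A|^2/64$ bad pairs. Let $A'$ consist of the vertices of this neighborhood with at most $\theta^2|A|/8$ bad partners in it. Then $|A'|\ge\theta|A|/2$.

Let $B'$ consist of the vertices with at least $\theta^2|A|/4$ neighbors in $A'$. Any vertex of $A'$ and any vertex of $B'$ are joined by at least $\theta^6|A||B|/512$ walks of length three. There are at least $\theta^2|A||B|/4$ edges between $A'$ and $B'$, so the rows above them form a dense subtable. We keep these rows and go on to the next pair. A final trimming gives $\Omega''$.
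\end{proof}

Each edge of a walk in (4) carries a label, namely a value of $e_z$ or of $e$. By (1), a starting value and three labels determine at most one walk. Choose the labels independently and uniformly among those occurring in $\Omega'$. Then a given good value of $f^\circ$ is taken to a given good value of $f$ with probability $\gtrsim q^{-3n}$.

A \emph{wire} from a port $z$ to a port $z'$ is a labeled walk of length three from $z$ to $z_0$, followed by one from $z_0$ to $z'$. Sum over the good values of $z_0$ in the middle. We find that six random labels take a given good value of $z$ to a given good value of $z'$ with probability
\begin{equation}\label{eq:wire}
\gtrsim2^{(h_z+h_{z'})n}p^{-3n}.
\end{equation}
In the standard table, a wire acts as a translation that depends only on its labels.

\subsection{Frequencies}
For controls $\bx=(x_1,\dots,x_r)$ in the standard table, let $\mu_\bx$ be the distribution on $(\ZZ/p)^r$ of $(x_1(i),\dots,x_r(i))$ for uniform $i\in I$. An asymptotic solution has no coordinates $i$, so we need a substitute for $\mu_\bx$. For $c:(\ZZ/p)^r\to\NN$, put $\mu(c)=\sum_\alpha c(\alpha)\mu(\alpha)$.

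For $t\le k$, define a pattern $\Pi(c,t)$ as follows. It has $r$ controls $x_j$, three labels of type $e_1^t$ for each $j$, and several probes. A \emph{probe} is a point of type $u^{\circ t}$ together with, for each $j$:
\begin{itemize}
\item a walk from it along the $j$th triple of labels to a point of type $u^t$, made of three cells $\{e_1^t,u^t,u^{\circ t}\}$;
\item the parts of that endpoint with respect to $x_j$, given by a cell $\{x,u^t\}\cup\{u^t_\sigma\}_\sigma$. We index these parts by $(j,\sigma)$.
\end{itemize}
There is one distinguished probe. For each $\alpha$ there are $c(\alpha)$ further probes, which share with the distinguished one all parts $(j,\sigma)$ with $\sigma\ne\alpha_j$.

In the standard table, such a probe may differ from the distinguished one exactly on the coordinates where $\bx$ equals $\alpha$. Hence $\bx$ extends to exactly
\begin{equation}\label{eq:probe}
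2^{(3r+1+\mu_\bx(c))n}
\end{equation}
realizations of $\Pi(c,t)$. The next lemma gives a corresponding lower bound for every tuple of good controls in an asymptotic solution.

\begin{lemma}\label{lem:freq}
Let $0<\eps_1\le1/2$, and let $k$ exceed a computable function of $p$ and $\eps_1$. For large $n$, every tuple $\bx$ of $1\le r\le4$ good controls has an index $t$ and a probability distribution $\mu_\bx$ on $(\ZZ/p)^r$ with the following property. For every $c$, the tuple $\bx$ extends to at least $2^{(1-\eps_1)\mu_\bx(c)n}$ realizations of $\Pi(c,t)$.
\end{lemma}

\begin{proof}
Entropy $\Ent$ and mutual information $\Inf$ are divided by $n$. Constants in $O(1)$ are computable from $p$ and do not depend on $k$.

Each $x_j$ forms a good pair with $\approx q^{3n}$ values of $f$. Choose three random labels for each $j$. A given good value of $f^\circ$ is then taken to such a value, for all $j$ at once, with probability $\gtrsim1$. Fix labels for which this happens on a set of $\gtrsim q^{3n}$ values of $f^\circ$. Let $(P,\ell)$ be uniform on this set; we drop the superscript $\circ$. Then
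\[
\Ent(P),\Ent(\ell)\le2k+o(1),\qquad \Ent(P,\ell)\ge3k-o(1).
\]
Let $P_{j\sigma},\ell_{j\sigma}$ be the parts, with respect to $x_j$, at the end of the $j$th walk. By (D2) and (D3), for each $j$ the variable $P$ and the tuple $(P_{j\sigma})_\sigma$ determine each other. The same holds for $\ell$.

For a function $W$ of $P$, put
\[
\psi(W)=\Ent(P\mid W)-2\Ent(P\mid W,\ell).
\]
Let $P'$ be a conditionally independent copy of $P$ given $(W,\ell)$, so that $W$ is also a function of $P'$. Let $\ell'$ be a conditionally independent copy of $\ell$ given $(P,P')$. For $Z=(P,P',\ell,\ell')$ we have
\begin{align*}
\Ent(Z)&=2\Ent(P,P',\ell)-\Ent(P,P')\\
&=2\Ent(P,\ell)-\Ent(P)-\psi(W)+\Inf(P;P'\mid W).
\end{align*}
Fix $j$ and omit it from the notation. Let $Z_\sigma=(P_\sigma,P'_\sigma,\ell_\sigma,\ell'_\sigma)$ and $\Delta=\sum_\sigma\Ent(Z_\sigma)-\Ent(Z)\ge0$. Lemma~\ref{lem:clean}(3) gives $\sum_\sigma\Ent(Z_\sigma)\le4k+1+o(1)$. Therefore
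\begin{equation}\label{eq:psi}
\Delta+\Inf(P;P'\mid W)\le\psi(W)+1+o(1).
\end{equation}
In particular $\psi\ge-2$ for all functions of $P$.

Suppose that $\psi(W)=O(1)$. Then both terms on the left of \eqref{eq:psi} are $O(1)$. The total correlation $\Delta$ can only decrease when each $Z_\sigma$ is replaced by a subtuple. Hence
\[
\sum_\sigma\Ent(P_\sigma\mid P'_\sigma)\le\Ent(P\mid P')+\Delta,\qquad
\sum_\sigma\Ent(P_\sigma\mid P'_\sigma,\ell_\sigma)\le\Ent(P\mid P',\ell)+\Delta .
\]
By the construction of $P'$,
\begin{align*}
\Ent(P_\sigma\mid W)&\le\Ent(P_\sigma\mid P'_\sigma)+\Inf(P;P'\mid W),&\Ent(P\mid P')&\le\Ent(P\mid W),\\
\Ent(P_\sigma\mid W,\ell)&\le\Ent(P_\sigma\mid P'_\sigma,\ell_\sigma),&\Ent(P\mid P',\ell)&=\Ent(P\mid W,\ell).
\end{align*}
So the parts $P_\sigma$ have total correlation $O(1)$ given $W$, and also given $(W,\ell)$. Put $W_\sigma=(W,(P_\tau)_{\tau\ne\sigma})$. It follows that $\Ent(P\mid W_\sigma)=\Ent(P_\sigma\mid W)+O(1)$, and likewise given $\ell$. Summing,
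\begin{equation}\label{eq:split}
\sum_\sigma\Ent(P\mid W_\sigma)=\Ent(P\mid W)+O(1),\qquad
\sum_\sigma\Ent(P\mid W_\sigma,\ell)=\Ent(P\mid W,\ell)+O(1).
\end{equation}
Thus $\sum_\sigma\psi(W_\sigma)=O(1)$. Since $\psi\ge-2$, each $\psi(W_\sigma)$ is $O(1)$.

A constant $W$ has $\psi(W)\le o(1)$. Starting there, apply \eqref{eq:split} for $j=1,\dots,r$ in turn. For $W_\alpha=(P_{j\sigma}:\sigma\ne\alpha_j)$ we obtain
\[
\sum_\alpha\Ent(P\mid W_\alpha,\ell)\ge\Ent(P\mid\ell)-O(1)\ge k-O(1).
\]
By (D4), $\Ent(P\mid W_\alpha,\ell)\le\sum_t\Ent(u^t\mid W_\alpha)$. So for large $k$ some $t$ has $\sum_\alpha\Ent(u^t\mid W_\alpha)\ge1-\eps_1$.

By (D2) and (D3), the bit $u^t$ determines a probe along the fixed labels. Let $W^t_\alpha$ consist of its parts $(j,\sigma)$ with $\sigma\ne\alpha_j$, and put $\kappa_\alpha=\Ent(u^t\mid W^t_\alpha)$. Since $W_\alpha^t$ is a subtuple of $W_\alpha$, we have $\sum_\alpha\kappa_\alpha\ge1-\eps_1$. Let $\mu_\bx$ be proportional to $\kappa$. Use $u^t$ for the distinguished probe, and conditionally independent copies given $W^t_\alpha$ for the probes belonging to $\alpha$. This random realization of $\Pi(c,t)$ has entropy at least $\sum_\alpha c(\alpha)\kappa_\alpha$, which proves the lemma.
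\end{proof}

We fix such a $t$ and $\mu_\bx$ for every tuple.

\subsection{Witnesses for gates}
In the standard table, a quadruple of controls \emph{represents} the word whose $i$th entry is $1$ if $\langle x_1-x_2\rangle_i\langle x_3-x_4\rangle_i>0$, and $-1$ otherwise. The weight of this word is the $\mu_\bx$-measure of a fixed subset of $(\ZZ/p)^4$. In an asymptotic solution, let $\W$ be the set of quadruples of good controls, and define $\wt$ on $\W$ by the same formula.

We turn a gate into a program that takes a value of the port $x$ to another such value. The program has eight controls as parameters, which represent $a$ and $b$. It applies the factors of the gate from right to left.
\begin{itemize}
\item To apply $Q_j$, wire the current value to $v_j$, pass to $v'_j$ through a cell $\{v_j,v_j'\}$, and wire back to $x$.
\item To apply $\diag(B(a,b))$, first apply $Q_1$ to obtain a second value. Then select, in each coordinate, the first value if $B(a,b)=1$ and the second otherwise. This is done by a fixed network of cells $\{x,y,y',m_\sigma\}$, joined by wires, which branches on the eight controls one at a time. Wire the result to $x$.
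\end{itemize}
However large $p$ is, the program uses only nine cells $\{v_j,v'_j\}$. A \emph{witness} is a realization of the pattern formed by the eight controls and two runs of the program with the same labels. If the runs have inputs $x_1,x_2$ and outputs $x_3,x_4$, the \emph{result} of the witness is $(x_1,x_2,x_3,x_4)$. Its \emph{cost} is $\mu_{(x_1,x_2)}(c_0)$, where
\[
c_0(s,s')=\Bigl\lfloor\tfrac12\log\frac{p}{1+|\langle s-s'\rangle|}\Bigr\rfloor\ge0 .
\]
We have $\sum_{s,s'}2^{c_0(s,s')}\le4p^2$. So by \eqref{eq:probe} the standard table satisfies the following bound.
\begin{itemize}
\item[(S3)] For each $t$, the pattern $\Pi(c_0,t)$ has at most $(2^9p^2)^n$ realizations.
\end{itemize}

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item In the standard table, the word represented by the result of a witness satisfies \eqref{eq:noisy}, with $\varphi_N$ the cost of the witness.
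\item In an asymptotic solution with $n$ large, every gate and every pair of elements of $\W$ have a witness with result in $\W$ and cost at most $C_0:=108C_1+19$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $v=\langle x_1-x_2\rangle/p$, $w=\langle x_3-x_4\rangle/p$, $a'=g[a^*,b^*]$ and $\delta=d(a,a^*)+d(b,b^*)$. Let $\|\cdot\|$ be the root mean square norm. Follow the difference of the two runs, divided by $p$. Its entries always lie in $[-1/2,1/2]$, and wires do not change it. By Lemma~\ref{lem:round}, each of the nine factors acts on it with error at most $1/p$. Replacing $(a,b)$ by $(a^*,b^*)$ in one diagonal factor adds an error of at most $\sqrt\delta$. All factors are orthogonal, so
\[
\|w-a'v\|\le9/p+4\sqrt\delta .
\]
The fraction of coordinates with $c_0\ge\lambda$ is at most $\varphi_N/\lambda$. At any other coordinate, $|v_i|+1/p>4^{-\lambda}$. If the result differs from $a'$ there, then $|w_i-a'_iv_i|\ge|v_i|$. The fraction of such coordinates is therefore at most $16^\lambda(10/p+4\sqrt\delta)^2$, which gives \eqref{eq:noisy}.

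(2) For each good value of $v_j$, and of $\{x,y,y'\}$, fix a row of $\Omega''$ containing it. We read the outputs $v_j'$ and $m_\sigma$ from these rows, so they are good. A run is then determined by its input and its labels.

Start from a good value of $x$ and choose all labels independently at random. We need each wire to end at a good value. We also need the two wires entering a cell $\{x,y,y',m_\sigma\}$ to form a good triple with its control. By \eqref{eq:wire} and Lemma~\ref{lem:clean}(2), each step succeeds with conditional probability $\gtrsim1$, with two exceptions. A wire into $v_j$ succeeds with probability $\gtrsim2^{-2C_1n}$, and a wire out of $v'_j$ with probability $\gtrsim2^{-C_1n}$.

So for some labels the run succeeds on $\gtrsim(p/2^{27C_1})^n$ inputs. Any two of these inputs give a witness. Let $\varphi$ be the least cost of these witnesses. Lemma~\ref{lem:freq} and (S3) give
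\[
(p/2^{27C_1})^{2n}\,2^{\varphi n/2}\lesssim(2^9p^2)^n .
\]
Hence $\varphi\le108C_1+18+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
For each circuit inequality, form a pattern $F$ with four controls for each node and a witness pattern for each non-input node. Move the costs to the left side. Rewrite the terms with negative coefficients using $1-\wt(a_N)$ and $\log p-\varphi_N$, and clear denominators. The inequality takes the form
\begin{equation}\label{eq:pos}
\sum_j\mu_{\bx_j}(c_j)\le h,
\end{equation}
where each $\bx_j$ is a pair or quadruple of controls in $F$ and each $c_j$ takes values in $\NN$. Let $h_F$ be $\log p$ times the number of points of $F$, plus $13$ times the number of terms in \eqref{eq:pos}. Fix an integer $M>3h_F/\eps$. Our last bounds are the following.
\begin{itemize}
\item[(S4)] For every choice of indices $t_j$, the pattern obtained from $F$ by attaching $\Pi(Mc_j,t_j)$ to each $\bx_j$ has at most $2^{(h_F+Mh)n}$ realizations.
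\end{itemize}
Choose $\eps_1\le1/2$ with $\eps_1\sum_j\max c_j<\eps/3$ for every inequality, and then choose $k$ by Lemma~\ref{lem:freq}. This completes the definition of $\Sigma$.

(1) By Lemma~\ref{lem:witness}(1), every realization of $F$ in the standard table gives a $p$-noisy evaluation, so it satisfies \eqref{eq:pos}. Now (S4) follows from \eqref{eq:probe}, and the standard table solves $\Sigma$.

(2) Fix a large $n$. For each gate and each pair of elements of $\W$, choose a witness as in Lemma~\ref{lem:witness}(2), and let its result be the value of the operation. Any inputs from $\W$ then give a realization of $F$ in which all costs are at most $C_0$. By Lemma~\ref{lem:freq} and (S4),
\[
(1-\eps_1)M\sum_j\mu_{\bx_j}(c_j)\le h_F+Mh+o(1).
\]
So \eqref{eq:pos} holds with $h+\eps$ in place of $h$. Since $c'_N\ge0$, we may replace each cost by $C_0$.
\end{proof}

\section{Finite Algebras in Counting Systems}\label{sec:algebras}

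Fix finitely many operation symbols of arity at most two. A \emph{law} is an inequality
\[
\sum_jc_j\,\nu(t_j)\le c,
\]
where the $t_j$ are terms and the coefficients are rational.

\begin{definition}
A \emph{model} of a set of laws is a finite algebra $A$ with a distinguished element $0$, such that the laws hold for all values of the variables when $\nu$ is the indicator function of $A\setminus\{0\}$. An \emph{$\eta$-model} is a nonempty finite algebra $L$ with an arbitrary function $\nu:L\to\RR$, such that the laws hold for all values of the variables with $c+\eta$ in place of $c$.
\end{definition}

\begin{theorem}\label{thm:algebras}
Given a finite set of laws and a rational $\eta>0$, one can compute a counting system $\Sigma$ with the following properties. If the laws have a model, then $\Sigma$ is solvable. If $\Sigma$ is asymptotically solvable, then the laws have an $\eta$-model.
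\end{theorem}

We may assume that all operations are binary. Indeed, fill the missing arguments with one new variable, and fix its value in $L$ at the end.

\subsection{Encoding an algebra}
Let $A$ be a finite set with an element $0$. Put $Y=\FF_2^A$ and $I=Y^3$. Following \cite{BGS}, we encode $s\in A$ by the \emph{codeword} $\chi_s(z,\xi,\omega)=(-1)^{z_s}$. Distinct codewords are at distance $1/2$. Let $\delta(a)$ be the distance from a word $a$ to the nearest codeword.

\begin{lemma}\label{lem:gate}
For every $F:A^2\to A$ there are orthogonal matrices $Q,Q'$ such that the gate
\[
g_F=\bigl(Q\diag(a)Q^{-1}\,Q'\diag(b)Q'^{-1}\bigr)^2
\]
satisfies $g_F[\chi_s,\chi_t]=\chi_{F(s,t)}$ for all $s,t\in A$.
\end{lemma}

\begin{proof}
Let $Q$ exchange $z$ with $\xi$ and then apply the Walsh--Hadamard transform in $\xi$. Then $X_s=Q\diag(\chi_s)Q^{-1}$ is the operator that flips the bit $\xi_s$. Put $(M_z\xi)_t=\sum_r\xi_rz_{F(r,t)}$. Let $Q'$ be composition with the permutation $(z,\xi,\omega)\mapsto(\omega+M_z\xi,\xi,z)$. Then $Z_t=Q'\diag(\chi_t)Q'^{-1}$ is multiplication by $(-1)^{\omega_t+(M_z\xi)_t}$. Flipping $\xi_s$ changes this exponent by $z_{F(s,t)}$, so $(X_sZ_t)^2=\diag(\chi_{F(s,t)})$.
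\end{proof}

Binary Boolean operations, permutations of the coordinates and constant words are also computed by gates, for suitable data. We call these gates \emph{elementary}. They are defined everywhere and are $1$-Lipschitz in each argument.

\begin{lemma}\label{lem:decode}
Given a rational $0<\zeta<1$, one can compute circuits $R_1,\dots,R_K$ of elementary gates with the following property. For every $A$, the permutations and constant words can be chosen so that, for all words $a$, all $s\in A$ and all $k$,
\[
\frac1K\sum_{j=1}^K\delta(R_j(a))\le\zeta,\qquad d(R_k(a),\chi_s)\le2200\,d(a,\chi_s)+\zeta .
\]
\end{lemma}

\begin{proof}
A \emph{query} at $z\in Y$ returns $a(z,\xi,\omega)$ for fresh uniform $\xi,\omega$. A \emph{vote} at $z$ is the product of queries at $z+r$ and $r$, for fresh uniform $r$. Consider the following version of the long code test. For uniform $z,z'$, check that:
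\begin{itemize}
\item the queries at $z$, $z'$ and $z+z'$ have product $1$;
\item the votes at $z$, $z'$ and $zz'$, read as elements of $\FF_2$, respect multiplication;
\item the vote at the all-ones vector is $-1$.
\end{itemize}
The test reads $11$ positions, each uniform in $I$, and accepts codewords. So its rejection probability satisfies $\rej(a)\le11\delta(a)$.

Conversely, suppose that $\rej(a)\le1/100$. Average $a$ over $\xi,\omega$. By the first check, the cubes of the Fourier coefficients of this average sum to at least $1-2\rej(a)$. By Parseval's identity, $a$ is within $\rej(a)$ of $(-1)^{l(z)}$ for a linear form $l$. Each vote is then wrong with probability at most $2\rej(a)$. Thus $l(1)=1$, and the bilinear form $l(zz')+l(z)l(z')$ is nonzero with probability less than $1/4$, hence never. So $l$ is a coordinate, and $\delta(a)\le\rej(a)$.

Put $K=\lceil3/\zeta\rceil$ and $\theta_k=(1+k/K)/200$. At a position $i=(z,\xi,\omega)$, the $k$th procedure estimates $\rej(a)$ by many independent tests. If the estimate is at most $\theta_k$, it outputs the majority of many votes at $z$. Otherwise it outputs $\chi_0(i)$. Call $k$ \emph{safe} for $a$ if $|\rej(a)-\theta_k|\ge1/(400K)$. At most one $k$ is unsafe. For safe $k$, the \emph{target} is the nearest codeword if $\rej(a)<\theta_k$, and $\chi_0$ otherwise. If $d(a,\chi_s)\le1/2200$, every $k$ is safe with target $\chi_s$.

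Choose $\beta>0$ with $\beta^{\zeta/3}<1/(8K)$. With a number $r$ of nonadaptive queries depending only on $\zeta$, a safe procedure disagrees with its target at $i$ with probability at most $\beta$. Make the random choices independently for each $i$, and use them for all $a$ and $k$. The probability that some $a$ and some safe $k$ give more than $\zeta n/3$ disagreements is at most $K4^n\beta^{\zeta n/3}<1/2$.

The position read by the $j$th query is a uniformly random function $\pi_j:I\to I$. Put $r'=\lceil6r/\zeta\rceil$. Call $i$ \emph{crowded} if, for some $j$, at least $r'$ other positions have the same image under $\pi_j$. By Markov's inequality, applied twice, at most $\zeta n/3$ positions are crowded with probability at least $1/2$. Fix choices with both properties.

Outside the crowded positions, each $\pi_j$ is a union of $r'$ partial injections, and each of these extends to a permutation. So on those positions $a\circ\pi_j$ is a fixed Boolean combination of $r'$ permuted copies of $a$ and $r'$ constant words. This gives circuits $R_k$ whose shape depends only on $\zeta$. For safe $k$, the word $R_k(a)$ is within $2\zeta/3$ of the target, and both inequalities follow.
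\end{proof}

\subsection{The circuit inequalities}
\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
We choose parameters in the order $\lambda$, $\zeta$, $p$. The gates are one $g_F$ for each operation $F$, those of Lemma~\ref{lem:decode}, the product of two words, and the constant $\chi_0$. We write down circuit inequalities that hold for the data built from any model $A$, and that do not depend on $A$.

Let $\err$ denote a quantity of the form $\eps'(1+\sum_N\varphi_N)$, where $\eps'$ is computable and tends to zero as $p\to\infty$ with the other parameters fixed. Apply \eqref{eq:noisy} to an elementary gate, with $a^*=a$, $b^*=b$ and $\lfloor\frac14\log p\rfloor$ in place of $\lambda$. It shows that a noisy evaluation of a circuit of elementary gates is within $\err$ of the exact one. Put
\[
\df(a)=\frac1K\sum_k\wt(a\cdot R_k(a)),
\]
which is a linear combination of weights in such a circuit. By Lemma~\ref{lem:decode}, noisy evaluations satisfy
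\begin{equation}\label{eq:def}
\delta(a)\le\df(a)+\zeta+\err,\qquad\df(a)\le2201\,\delta(a)+\zeta+\err .
\end{equation}
This gives our first circuit inequality:
\begin{equation}\label{eq:first}
\frac1K\sum_k\df(R_k(a))\le2202\,\zeta+\err .
\end{equation}

Now take a law, and choose an index $k$ for each occurrence of an operation in it. Build a circuit by replacing each occurrence of $F$ with $g_F$ followed by the chosen $R_k$. Call the inputs and the outputs of these blocks the \emph{main nodes}. In a noisy evaluation, let $\chi_{s_N}$ be a nearest codeword at the main node $N$. Suppose $N$ is obtained from $N',N''$ through a gate $g_F$ of cost $\varphi$. By \eqref{eq:noisy} and Lemmas~\ref{lem:gate} and~\ref{lem:decode},
\begin{align*}
\tfrac12\mathbf 1[s_N\ne F(s_{N'},s_{N''})]&\le\delta(a_N)+d(a_N,\chi_{F(s_{N'},s_{N''})})\\
&\le\delta(a_N)+O\bigl(\varphi/\lambda+16^\lambda(\delta(a_{N'})+\delta(a_{N''}))\bigr)+\zeta+\err .
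\end{align*}
If all these indicators vanish, the law applies to the elements $s_N$ of $A$. Otherwise it fails by at most a constant. Also $2\wt(a_N\chi_0)$ is within $2\delta(a_N)$ of $\nu(s_N)$. Attach circuits for $\df$ and for multiplication by $\chi_0$ to the main nodes, and use \eqref{eq:def}. We obtain the circuit inequality
\begin{equation}\label{eq:second}
\sum_j2c_j\wt(a_{t_j}\chi_0)\le c+\kappa\Bigl(\frac1\lambda{\sum_N}'\varphi_N+16^\lambda\sum_{N\text{ main}}(\df(a_N)+\zeta)\Bigr)+\err .
\end{equation}
Here $\sum'$ runs only over the gates $g_F$, and $\kappa$ is computable from the law alone.

Let $\Sigma$ be given by Theorem~\ref{thm:circuits} for \eqref{eq:first} and all inequalities \eqref{eq:second}, with $\eps=\zeta$. Take $p$ so large that each $\err$ is at most $\zeta$ when all costs equal $C_0$. If the laws have a model, then $\Sigma$ is solvable.

Suppose that $\Sigma$ is asymptotically solvable, and let $\W$ be the resulting set. Put
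\[
L=\{a\in\W:\df(a)\le2204\,\zeta\},\qquad\nu(a)=2\wt(a\chi_0).
\]
By \eqref{eq:first}, for every $a\in\W$ some $R_k(a)$ lies in $L$. So $L$ is nonempty, and we may define $F(a,b)=R_k(g_F(a,b))\in L$ for a suitable $k$ depending on $a,b$. When a law is evaluated in $L$, all main nodes lie in $L$. By \eqref{eq:second}, the law holds up to $O(C_0/\lambda+16^\lambda\zeta)$, with a constant computable from the law. This is at most $\eta$ if we take $\lambda$ large and then $\zeta$ small.
\end{proof}

\section{A Robust Trakhtenbrot Theorem}\label{sec:robust}

A \emph{tile set} $\tau$ is a finite set of tiles together with, for each direction $i\in\{1,2\}$, a set of \emph{forbidden} ordered pairs. It \emph{tiles} a subset of $\ZZ^2$ if tiles can be assigned to its sites so that no site and its successor in direction $i$ carry a forbidden pair.

Consider algebras with operations $+,\cdot,0,1$, unary operations $X_1,X_2$, and one further binary operation. Write $a\subseteq b$ for $ab=a$, and put
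\[
e_i=X_i1,\qquad o=(1+e_1)(1+e_2),\qquad a^+=(1+X_1(1+a))(1+X_2(1+a)).
\]
Let $T_\tau$ be the following first-order theory.
\begin{itemize}
\item[(T1)] The algebra is a Boolean ring with $0\ne1$. The maps $X_1,X_2$ commute and preserve sums and products, and $X_1X_21=e_1e_2$.
\item[(T2)] If $a^+\subseteq a$, then $a=1$.
\item[(T3)] The further operation is the $\{0,1\}$-valued indicator of a strict linear order $\prec$ that extends strict inclusion.
\item[(T4)] There are no elements $(a_t)_{t\in\tau}$ with union $1$ such that $(X_ia_t)\,a_{t'}=0$ whenever $(t,t')$ is forbidden in direction $i$.
\end{itemize}
The example to keep in mind is the ring of subsets of a finite square in $\ZZ^2$. There $X_i$ shifts a set by one step in direction $i$ and discards what leaves the square. The element $o$ is the first corner, and $a^+$ is the set of sites all of whose immediate predecessors lie in $a$.

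Let $\Lambda_\tau$ be the set of all laws that hold in every structure satisfying $T_\tau$, with $\nu$ the indicator of the nonzero elements. By the completeness theorem, $\Lambda_\tau$ is computably enumerable, uniformly in $\tau$.

\begin{theorem}\label{thm:robust}
If $\tau$ does not tile $\ZZ^2$, then $\Lambda_\tau$ has a model. If $\tau$ tiles $\ZZ^2$, then for some $\eta>0$ some finite subset of $\Lambda_\tau$ has no $\eta$-model.
\end{theorem}

For the first statement, compactness gives a finite square that $\tau$ does not tile, and its subsets form a model. For the rest of the section, suppose that $\tau$ tiles $\ZZ^2$ and that the second statement fails. Then there is a sequence of finite algebras $L$, with functions $\nu$, in which every fixed law of $\Lambda_\tau$ holds up to $o(1)$.

\subsection{Formal probabilities and charts}
By (T3), the truth value of a quantifier-free formula $\phi$ is given by a term $[\phi]$ with values $0,1$. Definitions by cases are therefore terms as well. For a tuple $u$ in $L$, put
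\[
\Pr(\phi(u))=\nu([\phi](u)).
\]
When $u$ is random, $\Pr$ includes the average over $u$. Every rational linear inequality between truth values that follows from $T_\tau$ is a law. So it holds for $\Pr$ up to $o(1)$, uniformly in $u$.

There need not be a probability space behind $\Pr$. We may nevertheless use union bounds, Markov's inequality and deductions from $T_\tau$, provided that the formulas have size bounded independently of $L$. All our formulas will have this property, and we always take $L$ far enough along the sequence.

Choose $J>2|L|+2$. Let $\Gamma$ be the Boolean ring of functions $(\ZZ/J)^2\to\FF_2$, which we also view as sets. Let $(\sigma_if)(c)$ be the value of $f$ at the successor of $c$ in direction $i$. For a map $w:\Gamma\to L$, put $U=w(1)$ and consider the conditions
\begin{align}
w(f+g)&=w(f)+w(g),\tag{H1}\\
w(fg)&=w(f)w(g),\tag{H2}\\
o\,w(f)&=f(0)\,o,\tag{H3}\\
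e_i\,w(f)&=U\cdot X_iw(\sigma_if)\qquad(i=1,2).\tag{H4}
\end{align}
In a square, these hold if $U$ is nonempty and closed under predecessors, and $w(f)$ is the set of sites of $U$ that lie in $f$ modulo $J$. An \emph{$\eps$-chart} is a random map $w$ such that each single instance of (H1)--(H4) fails with $\Pr$ at most $\eps$. The map $w_0(f)=f(0)o$ is an $o(1)$-chart. Until the final step, constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:correct}
Fix $0<\eps\le\eps_1$. From an $\eps_1$-chart $w$ and independent random choices, one can construct an $\eps$-chart $w'$ with $\Pr(w'(1)\ne w(1))=O(\eps_1)$.
\end{lemma}

\begin{proof}
We begin with a sampling estimate. Take two families of random instances of one condition, of bounded sizes, all identically distributed and jointly independent of $w$. Suppose that all but a fraction $O(1/m)$ of the pairs of instances are independent, within each family and across the two. Let $Y,Y'$ be the fractions of failed instances in the two families. Then $(Y-Y')^2$ is a linear combination of truth values of the form ``both instances fail''. Its coefficients sum to zero, and their absolute values sum to $4$. All independent pairs have the same $\Pr$. So for fixed $\gamma>0$, Markov's inequality gives
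\begin{equation}\label{eq:sample}
\Pr(|Y-Y'|>\gamma)=O(\gamma^{-2}/m)+o(1).
\end{equation}

\emph{Correcting \textup{(H1)}.} We adapt the argument of \cite{BLR}. Choose $m$ uniform instances of (H1), with $m$ odd. Let $E$ be the statement that at most $1\%$ of them fail. Then $\Pr(\neg E)=O(\eps_1)$. Put $v(f,r)=w(f+r)+w(r)$, and choose independent uniform $r_1,\dots,r_m\in\Gamma$. Let $\tilde w(f)$ be the Boolean majority of the $v(f,r_j)$ if $E$ holds, and $w_0(f)$ otherwise. For each $f$ we have $\Pr(\tilde w(f)\ne w(f))=O(\eps_1)$, so $\tilde w$ is an $O(\eps_1)$-chart.

Fix $f$ and take fresh uniform $s_1,\dots,s_m$. We have $v(f,r_j)=v(f,s_k)$ whenever (H1) holds at $(f+r_j,s_k)$ and at $(f+s_k,r_j)$. Apply \eqref{eq:sample} to each of these two families, indexed by $(j,k)$, and to the family defining $E$. Except with $\Pr$ at most $O(1/m)$, the statement $E$ implies that $v(f,r_j)=v(f,s_k)$ for at least $96\%$ of the pairs. Then at least $96\%$ of the $v(f,r_j)$ are equal, and their value is $\tilde w(f)$. Hence $\tilde w(f)=v(f,s_k)$ for at least $95\%$ of the indices $k$.

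Apply this to $f$ and to $f+g$ with the samples $s_k$, and to $g$ with the samples $f+s_k$. Some $k$ works for all three, and $v(f,s_k)+v(g,f+s_k)=v(f+g,s_k)$. So each instance of (H1) for $\tilde w$ fails with $\Pr$ at most $O(1/m)$.

\emph{Correcting the other conditions.} Choose $m'$ fresh uniform instances of each remaining condition for $\tilde w$. Let $E'$ state that at most a tenth of each family fails. Then $\Pr(\neg E')=O(\eps_1)$. Let $w'$ be $\tilde w$ if $E'$ holds, and $w_0$ otherwise.

Put $D(f,g)=\tilde w(fg)+\tilde w(f)\tilde w(g)$. Boundedly many instances of (H1) give
\[
D(f,g)=D(f+r,g+s)+D(f+r,s)+D(r,g+s)+D(r,s).
\]
Take $m'$ fresh uniform pairs $(r,s)$. Except with $\Pr$ at most $O(m'/m)$, the statement $D(f,g)\ne0$ forces a quarter of the instances to fail in one of the four resulting families. Each family is uniform and independent, so \eqref{eq:sample} gives
\[
\Pr(E'\wedge D(f,g)\ne0)=O(1/m'+m'/m).
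\]
Both sides of (H3) and (H4) are additive in $f$. So the same argument applies to them, with $f=(f+r)+r$. Take $m'$ large and then $m$ large, depending only on $\eps$.
\end{proof}

\begin{lemma}\label{lem:grow}
From an $\eps$-chart $w$ one can construct an $O(\eps)$-chart $w^+$ such that, except with $\Pr$ at most $O(\eps)$, either $U\prec w^+(1)$ or $U=w^+(1)=1$.
\end{lemma}

\begin{proof}
Define
\[
w^+(f)=U^+\bigl(f(0)o+X_1w(\sigma_1f)+(1+e_1)X_2w(\sigma_2f)\bigr).
\]
It is enough to deduce each required statement from $T_\tau$ and boundedly many instances for $w$. The definition of $a^+$ gives
\begin{equation}\label{eq:plus}
o\subseteq a^+,\qquad a^+e_i=a^+X_ia .
\end{equation}
The three summands in $w^+(f)$ lie in $o$, $e_1$ and $(1+e_1)e_2$, which partition $1$. This gives (H1)--(H3) for $w^+$. With \eqref{eq:plus} it also gives $w^+(1)=U^+$. Condition (H4) at $f=1$ shows that $U\subseteq U^+$, and the inclusion is strict unless $U=1$, by (T2).

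It remains to check (H4). By (H3) and (H4) for $w$, we have $Uw^+(f)=w(f)$. Hence, by \eqref{eq:plus},
\[
U^+X_iw^+(\sigma_if)=U^+X_i\bigl(Uw^+(\sigma_if)\bigr)=U^+X_iw(\sigma_if).
\]
For $i=1$ this is $e_1w^+(f)$ by definition. For $i=2$, note that $X_1e_2=e_1e_2$, so
\[
U^+e_2X_1w(\sigma_1f)=U^+X_1\bigl(e_2w(\sigma_1f)\bigr)=U^+X_1X_2w(\sigma_1\sigma_2f).
\]
By symmetry this equals $U^+e_1X_2w(\sigma_2f)$. Substituting in the definition gives $e_2w^+(f)=U^+X_2w(\sigma_2f)$, as required.
\end{proof}

\subsection{Induction by the minimax theorem}
In an exact model we could repeat Lemma~\ref{lem:grow} until $U=1$. Here each repetition may lose some of the progress already made. The next lemma reaches $U=1$ with only one repetition.

\begin{lemma}\label{lem:minimax}
For each fixed $\eps>0$ there is an $\eps$-chart with $\Pr(U\ne1)=O(\eps)$.
\end{lemma}

\begin{proof}
Since $L$ is finite, the distributions of $\eps$-charts form a nonempty compact convex set. For independent charts, the payoff
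\[
K(w',w)=\Pr(w(1)\prec w'(1))-\Pr(w'(1)\prec w(1))
\]
is bilinear and antisymmetric in the distributions. By the minimax theorem, there is an $\eps$-chart $w$ with $K(w',w)\le0$ for every $\eps$-chart $w'$.

We build $w'$ from two independent copies of $w$. A definition by cases selects the copy whose value at $1$ is larger under $\prec$, and this gives an $O(\eps)$-chart. Apply Lemma~\ref{lem:grow} and then Lemma~\ref{lem:correct} to obtain an $\eps$-chart $w'$.

Now take three independent copies of $w$, with values $U_1,U_2,U_3$ at $1$. Let $U_i'$ be the value of $w'(1)$ built from the two copies other than the $i$th. Except with $\Pr$ at most $O(\eps)$, each $U'_i$ exceeds both of the other two values or equals $1$. Score $+1$, $0$ or $-1$ according as $U'_i$ is above, equal to or below $U_i$.

If the largest of the $U_i$ occurs only once, then the other two indices score $+1$. If it occurs more than once, then no score is negative, and every $i$ with $U_i\ne1$ scores $+1$. So the total score is nonnegative, and it is at least $1$ when $U_1\ne1$. Therefore
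\[
0\ge3K(w',w)\ge\Pr(U\ne1)-O(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Take $w$ from Lemma~\ref{lem:minimax}, with $\eps$ small in terms of $\tau$. Let $b_j=\{0,\dots,j-1\}^2\in\Gamma$. For $1\le j<J$, call $s_j=b_{j+1}\setminus b_j$ the $j$th \emph{shell}. We claim that
\begin{equation}\label{eq:shell}
\Pr(w(s_j)=0)=O_\tau(\eps)\qquad(1\le j<J).
\end{equation}
To see this, we derive a contradiction from $U=1$, $w(s_j)=0$ and $O_\tau(1)$ instances of (H1)--(H4). Put $a=w(b_j)$. Then $o\subseteq a$. Since $b_j\subseteq\sigma_ib_{j+1}$, we have
\[
X_ia\subseteq X_iw(\sigma_ib_{j+1})\subseteq w(b_{j+1})=a .
\]
By \eqref{eq:plus} this gives $a^+\subseteq a$, and so $a=1$.

Fix a tiling of $\ZZ^2$, and let $f_t$ be the set of sites of $\{0,\dots,J-1\}^2$ that carry the tile $t$. The elements $w(f_t)$ have union $1$. If $(t,t')$ is forbidden in direction $i$, then $b_jf_t\,\sigma_if_{t'}=0$. Hence $w(f_t)w(\sigma_if_{t'})=0$. Applying $X_i$ and (H4) gives $(X_iw(f_t))\,w(f_{t'})=0$. This contradicts (T4) and proves \eqref{eq:shell}.

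Let $f$ be a uniformly random union of shells, independent of $w$. Let $E_j$ be the statement that $w(s_j)\ne0$, and that $w(f)w(s_j)$ equals $w(s_j)$ if $s_j\subseteq f$ and $0$ otherwise. By \eqref{eq:shell}, (H1) and (H2), we have $\Pr(\neg E_j)=O_\tau(\eps)$. So we can fix one map $w$ such that $\Pr(\neg E_j)<1/10$ for at least half of the indices $j$, where the average is now over $f$ alone.

Since $J>2|L|+2$, two such indices $j\ne j'$ give the same element $w(s_j)=w(s_{j'})$ of $L$. With probability $1/2$ the set $f$ contains exactly one of these two shells, and then $E_j$ and $E_{j'}$ are incompatible. Thus $\Pr(\neg E_j)+\Pr(\neg E_{j'})\ge1/2-o(1)$, a contradiction.
\end{proof}

\section{Limitations of Algorithms and Proof Systems}\label{sec:limitations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Berger \cite{Ber} proved that it is undecidable whether a tile set tiles $\ZZ^2$. By compactness, the tile sets that do not are computably enumerable. So those that do are not.

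Given $\tau$, enumerate the finite subsets of $\Lambda_\tau$ and the rational numbers $\eta>0$. For each pair, form the counting system of Theorem~\ref{thm:algebras} and enumerate the triples of Theorem~\ref{thm:graphs}. If $\tau$ does not tile $\ZZ^2$, then all these systems are solvable by Theorem~\ref{thm:robust}, and every triple has $C(H,H')\ge c$. If $\tau$ tiles $\ZZ^2$, then one of the systems is not asymptotically solvable, and some triple has $C(H,H')<c$. An enumeration of the true inequalities $C(H,H')<c$ would therefore give an enumeration of the tile sets that tile $\ZZ^2$.

Finally, $C(H^k,H')=k\,C(H,H')$. So an algorithm with additive error $1$ would give one with any prescribed error, and hence such an enumeration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tasks}]
(1) Let $\U$ consist of the components of $H$ and $H'$ that have an edge. Then $\log t(H;\cdot)$ and $\log t(H';\cdot)$ define linear forms $l,l'$ on $\trop(\G_\U)$. Every $K\in\U$ maps to $H'$, so $C(K,H')\le e^{|V(K)|/e}$ by \cite[Theorem~2.3]{BRRW}. Thus $\|y\|_\infty\le\kappa|l'(y)|$ on the cone, for a computable $\kappa$. Now $C(H,H')$ is the maximum of $l/l'$ on the part of the cone with $1/2\le\|y\|_\infty\le1$. Near that set, $l/l'$ has a computable Lipschitz constant. Approximations of the cone would therefore give approximations of $C(H,H')$.

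(2) We use the notation from the proof of Theorem~\ref{thm:graphs}. Consider positive integers $a,b$ with $a/b<c_\lambda$ and $a|V(H_0)|\ge b|V(H_\lambda)|$. Let $F$ be $H_\lambda^b$ together with $a|V(H_0)|-b|V(H_\lambda)|$ isolated vertices. Then
\[
\frac{\hom(F;G)}{\hom(H_0;G)^a}=\frac{t(H_\lambda;G)^b}{t(H_0;G)^a}.
\]
If $\Sigma$ is solvable, the graphs in \eqref{eq:Gn} show that, for all such $\lambda,a,b$,
\begin{equation}\label{eq:hde}
\HDE(F,H_0)\le a-\frac{(bc_\lambda-a)|y_0|}{h_0|V(H_0)|}.
\end{equation}
If $\Sigma$ is not asymptotically solvable, choose $\lambda,a,b$ with $C(H_\lambda,H_0)\le a/b<c_\lambda$. Testing on a clique with many isolated vertices added shows that $a|V(H_0)|\ge b|V(H_\lambda)|$. Then $\HDE(F,H_0)\ge a$, so \eqref{eq:hde} fails. Since $\HDE(F^k,H_0)=k\HDE(F,H_0)$, an algorithm with additive error $1$ would detect every failure of \eqref{eq:hde}. As before, it would enumerate the tile sets that tile $\ZZ^2$.

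(3) Such an $N$ would let us approximate $C(H,H')$ by a finite search.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proofs}]
Suppose that every valid inequality has its $k$th weakening in $\mathcal P$ for infinitely many $k$. Given $(H,H',c)$, search for positive integers $a,b,k$ such that $\frac ab(1+\frac1k)<c$ and the inequality
\[
t(H^b;G)^k\ge t(H'^a;G)^{k+1}
\]
belongs to $\mathcal P$. If the search succeeds, then $C(H,H')<c$, because the members of $\mathcal P$ are valid. Conversely, if $C(H,H')<c$, choose $a/b$ strictly between these two numbers. Then $t(H^b;G)\ge t(H'^a;G)$ is valid, and the search succeeds for some large $k$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\end{document}
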